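\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theoI}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assumption}[theo]{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\od}{\mathrm d}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\fr}{\operatorname{frac}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Riemann-Liouville type operators: a short proof]{On Riemann-Liouville type operators, BMO, and approximation: a short proof by averaging}
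\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss and Nguyen characterized the rate of the piecewise constant approximation of a martingale in BMO by means of a Riemann-Liouville type operator. We give a short proof of their theorem, including its weighted form, that uses no stochastic calculus. Both sides of the equivalence are written as integrals against one deterministic measure and are compared by averaging a fractional part. The constants obtained do not depend on the order of the operator. We also give direct proofs of the accompanying upper and lower gradient estimates on the L\'evy-It\^o space.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the link, found by Geiss and Nguyen \cite{GN}, between Riemann-Liouville type operators, bounded mean oscillation, and the approximation of stochastic integrals. Let $T\in(0,\infty)$ and let $(\Omega,\F,\p,(\F_t)_{t\in[0,T]})$ satisfy the usual conditions. The integrand of a stochastic integral is often a martingale $L=(L_t)_{t\in[0,T)}$ that blows up as $t\uparrow T$. One asks when time-nets that accumulate at $T$ can compensate for this singularity. The answer involves three notions.
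\medskip

{\sc Riemann-Liouville type operators.} For a c\`adl\`ag process $L$ and $t\in[0,T)$ put
\[ \cI^\alpha_tL:=\frac{\alpha}{T^\alpha}\int_0^T(T-u)^{\alpha-1}L_{u\wedge t}\,\od u\quad(\alpha>0),\qquad \cI^0_tL:=L_t. \]

{\sc Weighted bounded mean oscillation.} Let $p\in(0,\infty)$, and let $Y$ and $\Phi\ge0$ be adapted and c\`adl\`ag on $[0,T)$, with $Y_{0-}:=Y_0=0$. Then $\|Y\|_{\bmo_p^\Phi}$ is the least $c\ge 0$ such that
\[ \E^{\F_\zeta}|Y_t-Y_\zeta|^p\le c^p\Phi_\zeta^p\quad\mbox{a.s.} \]
for all $t\in[0,T)$ and all stopping times $\zeta\le t$. It is infinite if no such $c$ exists. Writing $Y_{\zeta-}$ in place of $Y_\zeta$ defines $\|Y\|_{\BMO_p^\Phi}$. The two quantities agree for continuous $Y$. The weight is omitted if $\Phi\equiv1$.
\medskip

{\sc Oscillation along a time-net.} By $\cT$ we denote the deterministic nets $\tau=\{0=t_0<\dots<t_n=T\}$. For $\theta\in(0,1]$ and c\`adl\`ag processes $\varphi$ and $\sigma$ put
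\[ \|\tau\|_\theta:=\max_i\frac{t_i-t_{i-1}}{(T-t_{i-1})^{1-\theta}},\qquad
[\varphi;\tau]^\sigma_t:=\sum_{i=1}^n\int_{t_{i-1}\wedge t}^{t_i\wedge t}|\varphi_u-\varphi_{t_{i-1}}|^2\sigma_u^2\,\od u, \]
where $\sigma$ is omitted if $\sigma\equiv1$. The standard nets are $\tau_n^\theta:=\{T-T(1-i/n)^{1/\theta}\}_{i=0}^n$.

\subsection{The main theorem}
Our aim is a short proof of \cite[Theorem 1]{GN}:

\begin{theoI}[{\bf Geiss and Nguyen}]\label{thm:main}
Let $\theta\in(0,1]$ and let $L=(L_t)_{t\in[0,T)}\subseteq L_2$ be a c\`adl\`ag martingale. Then {\rm(1)} and {\rm(2)} are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $\sup_{\tau\in\cT}\|\tau\|_\theta^{-1}\|[L;\tau]\|_{\BMO_1}<\infty$.
\item $\|\cI^{\frac{1-\theta}2}L-L_0\|_{\bmo_2}<\infty$, and there is a $c>0$ with
\[ |L_a-L_s|\le c\,\frac{(T-s)^{\theta/2}}{(T-a)^{1/2}}\quad\mbox{for }0\le s<a<T\mbox{ a.s.} \]
\end{enumerate}
\end{theoI}

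Theorem \ref{thm:main} is contained in Theorem \ref{thm:weighted}, which covers the weighted version \cite[Corollary 5.8]{GN} as well.

\subsection{The proof and earlier work}
The proof in \cite{GN} runs through Proposition 3.9 and Theorems 5.3, 5.4, and 5.7 of that paper. It represents $\cI^\alpha L$ as a stochastic integral and uses It\^o's isometry, the brackets $[L]$ and $\langle L\rangle$, random measures, and Doob's inequality. For (1)$\Rightarrow$(2), two interlaced sequences of nets are constructed for every starting time, and their spacings are estimated from both sides. The random measure approach is also the starting point for the upper bounds in \cite{Th}.

We test the conditional expectations on a set $A\in\F_a$ at the outset. This leaves one deterministic measure $\mu$, given by the variance of the martingale on $A$. Two observations then replace the tools listed above.
\begin{enumerate}[(A)]
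\item The process $\cI^\alpha L$ is an average of stopped copies of $L$. Squaring it produces the minimum of two independent times, whose tail is the required weight $(1-u/T)^{2\alpha}$ (Proposition \ref{prop:RL}).
\item Let the index $n$ of $\tau_n^\theta$ be real. The rescaled distance from a point to the next knot is then essentially a fractional part, whose mean over $n$ is $\frac12$ (Lemma \ref{lem:nets}). The same nets serve for all starting times.
\end{enumerate}
In particular, the factor $2^{1/\theta}$ in \cite[Theorems 5.4 and 5.7]{GN} disappears. The argument also shows that it suffices to check (1) on the single sequence $(\tau_n^\theta)_{n\in\bN}$ (Corollary \ref{cor:standard}).

Several ingredients are known. Writing an $L_2$-error as an integral of the distance to the next knot is the method of \cite{Ge02,GH}, see also \cite{Se}, and weighted BMO was brought to the problem in \cite{Ge05}. Lemma \ref{lem:det}, the upper estimate, and the test by a net with one long interval follow \cite{GN}; they are proved below. An average over shifted nets is used in \cite[Section 4]{GN} for another purpose, a scaling limit, and is the closest antecedent of (B). For $L_p$-errors on the Wiener space, the nets $\tau_n^\theta$ were shown to suffice in \cite[Theorem 1.2]{GT}.

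\subsection{Gradient estimates on the L\'evy-It\^o space}
Examples for Theorem \ref{thm:main} are supplied in \cite[Theorems 5 and 6]{GN} by upper and lower bounds for gradients of H\"older functionals. We prove both directly in Section \ref{sec:levy}. For the upper bound, one dyadic sum replaces the interpolation theorem of \cite[Section 8]{GN} and the reiteration theorem, and a weaker moment assumption suffices. For the lower bound, the chaos expansion and the forward uniqueness of \cite[Section 9.6]{GN} are no longer needed. We do not revisit Theorems 2, 4, 7, and 8 of \cite{GN}.
\medskip

The proof of Theorem \ref{thm:main} consists of Sections \ref{sec:prelim}, \ref{sec:RL}, and \ref{sec:char}. It does not depend on what follows them.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $x\sim_\kappa y$ for $y/\kappa\le x\le\kappa y$, and we let $\fr(x):=x-\lfloor x\rfloor$ and $0^0:=1$. Conditional expectations of non-negative random variables may be infinite.

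Stretching $[0,1]$ linearly to $[0,T]$ commutes with $\cI^\alpha$ and preserves the bmo- and BMO-norms. It multiplies $[\varphi;\tau]^\sigma$ by $T$ and $\|\tau\|_\theta$ by $T^\theta$. Hence \emph{we assume $T=1$ from now on}.

\subsection{Bounded mean oscillation}
The following reduction is standard, cf.\ \cite[Proposition A.4]{GN}.

\begin{lemm}\label{lem:det}
For $c\in[0,\infty)$ one has $\|Y\|_{\bmo_p^\Phi}\le c$ if and only if
\[ \E[\1_A|Y_t-Y_a|^p]\le c^p\,\E[\1_A\Phi_a^p] \]
for all $0\le a\le t<1$ and all $A\in\F_a$ with $\E[\1_A\Phi_a^p]<\infty$.
\end{lemm}

\begin{proof}
The condition is the defining inequality for constant $\zeta$. It extends at once to stopping times with finitely many values. For a general $\zeta\le t$ choose such stopping times with $t\ge\zeta_n\downarrow\zeta$. For $A\in\F_\zeta$ and $k\in\bN$, the conditional Jensen inequality gives
\[ \E[\1_A(|Y_t-Y_{\zeta_n}|^p\wedge k)]\le\E[\1_A((c\Phi_{\zeta_n})^p\wedge k)]. \]
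Let $n\to\infty$, using right-continuity, and then let $k\to\infty$.
\end{proof}

\subsection{The variance measure}
Let $M=(M_t)_{t\in[0,1)}\subseteq L_2$ be a c\`adl\`ag martingale, $a\in[0,1)$, and $A\in\F_a$. Then $N_u:=\1_A(M_{u\vee a}-M_a)$ is a martingale, so $u\mapsto\E N_u^2$ is non-decreasing. This function is right-continuous, because the variables $N_u^2\le\E^{\F_u}N_t^2$, $u\le t$, are uniformly integrable for each $t<1$. We call its Stieltjes measure $\mu$ on $(0,1)$ the \emph{variance measure} of $(M,a,A)$. It is $\sigma$-finite and vanishes on $(0,a]$. By orthogonality of increments,
\begin{align}
\E[N_uN_v]&=\mu((0,u\wedge v]) &&\mbox{for }u,v\in[0,1),\label{eq:cov}\\
\E[\1_A|M_v-M_u|^2]&=\mu((u,v]) &&\mbox{for }a\le u\le v<1.\label{eq:incr}
\end{align}

\section{Riemann-Liouville type operators}\label{sec:RL}

\begin{prop}\label{prop:RL}
Let $\mu$ be the variance measure of $(M,a,A)$. For $\alpha\ge0$ and $t\in[a,1)$ one has
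\[ \E[\1_A|\cI^\alpha_tM-\cI^\alpha_aM|^2]=\int_{(0,t]}(1-u)^{2\alpha}\mu(\od u). \]
\end{prop}

\begin{proof}
Let $\pi$ be the probability measure on $[0,1]$ with $\pi([u,1])=(1-u)^\alpha$ for $u<1$. For $\alpha=0$ this is $\delta_1$. Then $\cI_t^\alpha M=\int M_{x\wedge t}\,\pi(\od x)$, so that $\1_A(\cI^\alpha_tM-\cI^\alpha_aM)=\int N_{x\wedge t}\,\pi(\od x)$. Since $\E|N_{x\wedge t}N_{y\wedge t}|\le\E N_t^2$, Fubini's theorem and \eqref{eq:cov} show that the second moment of this variable is
\[ \iint\mu((0,x\wedge y\wedge t])\,\pi(\od x)\pi(\od y)=\int_{(0,t]}\pi([u,1])^2\,\mu(\od u).\qedhere \]
\end{proof}

\section{Riemann-Liouville type operators and approximation}

\subsection{The characterization}\label{sec:char}

\begin{assumption}\label{ass}
The processes $\varphi$, $\sigma>0$, and $\Phi\ge0$ are adapted and c\`adl\`ag on $[0,1)$, and $M\subseteq L_2$ is a c\`adl\`ag martingale on $[0,1)$ with $M_0=0$. There is a $\kappa\ge1$ such that, for $0\le s\le a<b<1$,
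\begin{equation}\label{eq:ass}
\E^{\F_a}\int_a^b|\varphi_u-\varphi_s|^2\sigma_u^2\,\od u\ \sim_\kappa\ (b-a)|\varphi_a-\varphi_s|^2\sigma_a^2+\E^{\F_a}\int_a^b|M_u-M_a|^2\od u\quad\mbox{a.s.}
\end{equation}
\end{assumption}

For $\varphi=L$, $M=L-L_0$, and $\sigma\equiv1$, relation \eqref{eq:ass} is an equality by orthogonality. It also holds in the weighted setting of \cite[Assumption 5.5]{GN}. There the two terms on the right appear as $|\varphi_a-\varphi_s|^2\,\E^{\F_a}\int_a^b\sigma_u^2\od u$ and $\E^{\F_a}\int_{(a,b]}(b-u)\od\langle M\rangle_u$. The first is comparable to ours by the hypothesis made there on $\sigma$, and the second equals ours by Fubini's theorem.

\begin{theo}\label{thm:weighted}
Let Assumption \ref{ass} hold and let $\theta\in(0,1]$. Put
\[ S:=\sup_{\tau\in\cT}\frac{\|[\varphi;\tau]^\sigma\|_{\BMO_1^{\Phi^2}}}{\|\tau\|_\theta},\qquad R:=\big\|\cI^{\frac{1-\theta}2}M\big\|^2_{\bmo_2^\Phi}, \]
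and let $P\ge0$ be the least constant {\rm(}$P:=\infty$ if there is none{\rm)} such that
\begin{equation}\label{eq:P}
\frac{1-a}{(1-s)^\theta}\,|\varphi_a-\varphi_s|^2\sigma_a^2\le P\,\Phi_a^2\quad\mbox{for }0\le s<a<1\mbox{ a.s.}
\end{equation}
Then
\[ \frac1\kappa\max\Big\{\frac R2,P\Big\}\le S\le\kappa\,(R+P). \]
\end{theo}

By right-continuity it makes no difference whether the null set in \eqref{eq:P} may depend on $(s,a)$. Theorem \ref{thm:main} is the case $\varphi=L$, $M=L-L_0$, $\sigma\equiv\Phi\equiv1$, and $\kappa=1$.

The proof rests on a deterministic lemma. For $\tau\in\cT$ and $u\in(0,1)$ let $\overline u_\tau:=\min\{t\in\tau:t\ge u\}$.

\begin{lemm}\label{lem:nets}
For $\theta\in(0,1]$ and a $\sigma$-finite Borel measure $\mu$ on $(0,1)$ one has
\[ \frac12\int(1-u)^{1-\theta}\mu(\od u)\le\sup_{\tau\in\cT}\frac1{\|\tau\|_\theta}\int(\overline u_\tau-u)\,\mu(\od u)\le\int(1-u)^{1-\theta}\mu(\od u). \]
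\end{lemm}

\begin{proof}
If $s<b$ are consecutive knots of $\tau$ and $u\in[s,b]$, then
\begin{equation}\label{eq:cell}
b-u\le(b-s)\frac{1-u}{1-s}\le\|\tau\|_\theta\frac{1-u}{(1-s)^\theta}\le\|\tau\|_\theta(1-u)^{1-\theta}.
\end{equation}
This proves the upper bound. For the lower bound take the standard nets with a real index $\lambda>0$,
\[ \tau_\lambda:=\{0\}\cup\{t\in[0,1]:\lambda(1-t)^\theta\mbox{ is an integer}\}. \]
For $0\le s<t\le1$ the mean value theorem gives a $\xi\in(s,t)$ with
\[ \theta\lambda(t-s)=(1-\xi)^{1-\theta}\big[\lambda(1-s)^\theta-\lambda(1-t)^\theta\big]. \]
The bracket is at most $1$ for consecutive knots of $\tau_\lambda$, and it equals $\fr(\lambda(1-u)^\theta)$ for $(s,t)=(u,\overline u_{\tau_\lambda})$. Hence
\begin{equation}\label{eq:frac}
\theta\lambda\|\tau_\lambda\|_\theta\le1\qquad\mbox{and}\qquad
\theta\lambda(\overline u_{\tau_\lambda}-u)\ge(1-\overline u_{\tau_\lambda})^{1-\theta}\fr\big(\lambda(1-u)^\theta\big).
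\end{equation}
Let $C$ be the supremum in the statement. We integrate the second inequality against $\mu$, bound the left side by $C$ using the first, and average over $\lambda\in(0,n]$. This gives
\[ C\ge\int\bigg[\frac1n\int_0^n(1-\overline u_{\tau_\lambda})^{1-\theta}\fr\big(\lambda(1-u)^\theta\big)\,\od\lambda\bigg]\mu(\od u). \]
For each $u\in(0,1)$ we have $\overline u_{\tau_\lambda}\to u$ as $\lambda\to\infty$, and the fractional part is periodic in $\lambda$ with mean $\frac12$. So the inner average tends to $\frac12(1-u)^{1-\theta}$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Consider $a\in[0,1)$ and $A\in\F_a$ with $m:=\E[\1_A\Phi_a^2]<\infty$. Let $\mu$ be the variance measure of $(M,a,A)$ and put
\[ e(\tau):=\E\big[\1_A([\varphi;\tau]^\sigma_1-[\varphi;\tau]^\sigma_a)\big],\qquad J:=\int(1-u)^{1-\theta}\mu(\od u). \]
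The process $[\varphi;\tau]^\sigma$ is continuous and non-decreasing. By Lemma \ref{lem:det}, Proposition \ref{prop:RL}, and monotone convergence as $t\uparrow1$, the numbers $S$ and $R$ are the least constants such that
\[ e(\tau)\le S\,m\,\|\tau\|_\theta\qquad\mbox{and}\qquad J\le R\,m \]
hold for all such $(a,A)$ and all $\tau\in\cT$.

Given $\tau$, let $s,b$ be its consecutive knots with $s\le a<b$. We apply \eqref{eq:ass} to $(s,a,b)$, and to $(t_{i-1},t_{i-1},t_i)$ for every later interval of $\tau$. The end-point $1$ is admissible by monotone convergence. We integrate over $A$ and add. By \eqref{eq:incr} and the identity $\int_x^y\mu((x,v])\,\od v=\int_{(x,y)}(y-u)\,\mu(\od u)$, the result is
\begin{equation}\label{eq:error}
e(\tau)\ \sim_\kappa\ (b-a)\,\E[\1_A|\varphi_a-\varphi_s|^2\sigma_a^2]+\int(\overline u_\tau-u)\,\mu(\od u).
\end{equation}
The three inequalities are read off from \eqref{eq:error}. In each we may assume that the larger side is finite.
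\smallskip

\emph{$S\le\kappa(R+P)$.} The first term on the right of \eqref{eq:error} is at most $Pm\|\tau\|_\theta$, by \eqref{eq:P} and the first two inequalities in \eqref{eq:cell} with $u=a$. The second is at most $J\|\tau\|_\theta\le Rm\|\tau\|_\theta$ by Lemma \ref{lem:nets}.
\smallskip

\emph{$R\le2\kappa S$.} Dropping the first term gives $\int(\overline u_\tau-u)\,\mu(\od u)\le\kappa Sm\|\tau\|_\theta$ for every $\tau$. Lemma \ref{lem:nets} yields $J\le2\kappa Sm$.
\smallskip

\emph{$P\le\kappa S$.} Given $s<a$, take a net whose last interval is $(s,1]$ and which is so fine on $[0,s]$ that $\|\tau\|_\theta=(1-s)^\theta$. Dropping the second term gives
\[ (1-a)\,\E[\1_A|\varphi_a-\varphi_s|^2\sigma_a^2]\le\kappa S(1-s)^\theta\,\E[\1_A\Phi_a^2]. \]
As $A$ is arbitrary, \eqref{eq:P} holds with the constant $\kappa S$.
\end{proof}

\subsection{Two complements}
A martingale that moves only at the knots of $\tau_n^\theta$ has no error on that net. Nevertheless, the whole sequence $(\tau_n^\theta)_{n\in\bN}$ is a sufficient test:

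\begin{coro}\label{cor:standard}
The conditions of Theorem \ref{thm:main} are equivalent to $C:=\sup_{n\in\bN}n\|[L;\tau_n^\theta]\|_{\BMO_1}<\infty$.
\end{coro}

\begin{proof}
Since $\tau_n^\theta=\tau_n$, condition (1) implies $C<\infty$ by \eqref{eq:frac}. Conversely, let $C<\infty$. For $x\in(0,1)$ the arithmetic means of $(\fr(nx))_{n\in\bN}$ converge. The limit is $\frac12$ for irrational $x$, by Weyl's equidistribution theorem, and $\frac{q-1}{2q}\ge\frac14$ if $x$ has the reduced denominator $q$. By \eqref{eq:error} we have $n\int(\overline u_{\tau_n}-u)\,\mu(\od u)\le C\,\p(A)$. Averaging \eqref{eq:frac} over integers $\lambda$, as in Lemma \ref{lem:nets}, therefore gives $R\le4\theta C$.

The last interval of $\tau_n$ starts at $s_n:=1-n^{-1/\theta}$, so \eqref{eq:error} also gives $(1-t)|L_t-L_{s_n}|^2\le C/n$ a.s.\ for $t\in[s_n,1)$. Given $s<a$, choose $n$ with $s_n\le s<s_{n+1}$. Then $1/n\le2(1-s)^\theta$. Taking $t=s$ and $t=a$ we obtain $(1-a)|L_a-L_s|^2\le8C(1-s)^\theta$ a.s. Thus (2) holds.
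\end{proof}

\begin{rema}
For $\Phi=\sigma\Psi$ with non-decreasing $\Psi$, the condition $P<\infty$ is restated in \cite[Corollary 5.8]{GN} as
\[ |\varphi_a-\varphi_0|\le c\,(1-a)^{\frac{\theta-1}2}\Psi_a\quad\mbox{if }\theta<1,\qquad
|\varphi_a-\varphi_s|\le c\Big(1+\ln\frac{1-s}{1-a}\Big)\Psi_a\quad\mbox{if }\theta=1. \]
For completeness we include the dyadic argument used there. These bounds imply \eqref{eq:P}, by the triangle inequality and by $1+\ln x\le2\sqrt x$, respectively. Conversely, let $a_j:=s\vee(1-2^j(1-a))$. For $0\le j<\lceil\log_2\frac{1-s}{1-a}\rceil$, inequality \eqref{eq:P} gives $|\varphi_{a_j}-\varphi_{a_{j+1}}|\le\sqrt{2P}\,(2^j(1-a))^{\frac{\theta-1}2}\Psi_a$, and one sums over $j$.
\end{rema}

\section{L\'evy setting: Gradient estimates}\label{sec:levy}

\subsection{Setting}
Let $X=(X_t)_{t\in[0,1]}$ be a real L\'evy process with its augmented natural filtration, and let $\rho$ be a probability measure on $\R$ with $\rho(\{0\})=0$. The normalization $T=1$ affects only the constants below. Throughout we assume
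\[ \varepsilon\in[0,1),\qquad\eta\in(0,1-\varepsilon),\qquad\beta\in(0,\infty),\qquad X\subseteq L_\eta,\qquad\alpha:=\frac{1-\varepsilon-\eta}\beta. \]
We write $|f|_\eta$ for the $\eta$-H\"older constant of $f:\R\to\R$, and $|f|_1$ for its Lipschitz constant. If $f(0)=0$, let
\[ K(v):=\inf\{\|f_0\|_\infty+v|f_1|_1\},\qquad\|f\|_{\eta,q}:=\|v^{-\eta}K(v)\|_{L_q((0,\infty),\od v/v)}. \]
The infimum runs over all decompositions $f=f_0+f_1$ into continuous functions vanishing at zero. The function $K(v)$ is non-decreasing and $K(v)/v$ is non-increasing. So $\|f\|_{\eta,q}<\infty$ implies that $v^{-\eta}K(v)$ is bounded, and then $|f|_\eta<\infty$ because $|f(x)-f(y)|\le2K(|x-y|)$.

For $|f|_\eta<\infty$ and $t\in[0,1)$ put
\[ F(t,x):=\E f(x+X_{1-t}),\qquad H_t(x):=\int\frac{F(t,x+z)-F(t,x)}z\,\rho(\od z). \]
In \cite{GN} the function $H_t(x)$ is called $D_\rho F(t,x)$. As in \cite[Section 9.5]{GN}, we estimate the contribution of $f_0$ by
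\[ V_s(z):=\|\p_{z+X_s}-\p_{X_s}\|_{\rm TV}\le2, \]
the total variation distance of the two laws, and that of $f_1$ by $|f_1|_1$. For $f(0)=0$, $z\ne0$, and $p>0$ this shows that
\begin{equation}\label{eq:quot}
V_{1-t}(z)\le p|z|\quad\mbox{implies}\quad\sup_x\frac{|F(t,x+z)-F(t,x)|}{|z|}\le p\,K(1/p).
\end{equation}
In both theorems below, \eqref{eq:quot} provides a $\rho$-integrable majorant that does not depend on $x$. Hence $H_t$ is bounded and continuous, and Fubini's theorem gives $H_s(x)=\E H_t(x+X_{t-s})$ for $s\le t$. Consequently $h(t):=\sup_x|H_t(x)|$ is non-decreasing and $(H_t(X_t))_{t\in[0,1)}$ is a martingale. We denote its c\`adl\`ag version by $\varphi$.

\subsection{Upper bounds for the gradient process}
The next result is \cite[Theorem 5]{GN}, where $X\subseteq L_{\eta+\gamma}$ is required for some $\gamma>0$.

\begin{theo}[{\bf upper bounds}]
Assume a $c_0>0$ such that $\rho([-d,d])\le c_0d^\varepsilon$ and $V_s(z)\le c_0|z|s^{-1/\beta}$ for $d,s\in(0,1]$ and $z\in\supp(\rho)$. Let $q\in[1,\infty)$. Then there is a $c>0$ such that, for all $f$ for which the respective right-hand side is finite,
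\begin{align}
\Big(\int_0^1(1-t)^{\alpha q-1}h(t)^q\,\od t\Big)^{1/q}&\le c\,\|f\|_{\eta,q},\label{eq:up1}\\
\sup_{t\in[0,1)}(1-t)^\alpha\|\varphi_t\|_{L_\infty}+\|\cI^\alpha\varphi-\varphi_0\|_{\BMO_2}&\le c\,\|f\|_{\eta,2}.\label{eq:up2}
\end{align}
\end{theo}

\begin{proof}
We may take $c_0\ge2$, so that the bound on $\rho$ holds for all $d>0$. Let $r:=(1-t)^{1/\beta}$. For $z\in\supp(\rho)\setminus\{0\}$ we can use $p=c_0/(|z|\vee r)$ in \eqref{eq:quot}. Fix $j\ge0$. On the set where $2^jr\le|z|\vee r<2^{j+1}r$, the difference quotient is then bounded by $c_0K(2^jr)/(2^jr)$. This set has $\rho$-measure at most $2c_0(2^jr)^\varepsilon$. Since $(1-t)^\alpha=r^{1-\varepsilon-\eta}$, we get
\[ (1-t)^\alpha h(t)\le2c_0^2\sum_{j=0}^\infty2^{-j\alpha\beta}(2^jr)^{-\eta}K(2^jr)<\infty. \]
The measure $\od t/(1-t)$ corresponds to $\beta\,\od r/r$, which is invariant under dilations. Minkowski's inequality now gives \eqref{eq:up1}.

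For \eqref{eq:up2} we argue as for \cite[Theorem 3]{GN}. Let $B^2:=2\alpha\int_0^1(1-u)^{2\alpha-1}h(u)^2\od u$, which is controlled by \eqref{eq:up1} with $q=2$. As $h$ is non-decreasing, $(1-t)^\alpha h(t)\le B$. So almost surely $(1-t)^\alpha|\varphi_t|\le B$ for all $t$. The process $\cI_t^\alpha\varphi-(1-t)^\alpha\varphi_t$ is continuous, hence the jumps of $\cI^\alpha\varphi$ are bounded by $2B$. The variance measure of $(\varphi,a,A)$ satisfies $\mu((0,u])\le\p(A)h(u)^2$, whence
\[ \int(1-u)^{2\alpha}\mu(\od u)=2\alpha\int_0^1(1-u)^{2\alpha-1}\mu((0,u])\,\od u\le\p(A)B^2. \]
Proposition \ref{prop:RL} and Lemma \ref{lem:det} give $\|\cI^\alpha\varphi-\varphi_0\|_{\bmo_2}\le B$. Adding the jump, the $\BMO_2$-norm is at most $3B$.
\end{proof}

\subsection{Lower bounds for the gradient process}
As in \cite[Example 6.6]{GN}, we use the description of supports in \cite[Theorem 61.2]{Sa}: there are $\ell\in\R$ and a closed set $Q\subseteq\R$ such that
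\begin{equation}\label{eq:supp}
0\in Q,\qquad Q+Q=Q,\qquad\supp(X_t)=Q+\ell t\quad\mbox{for }t>0.
\end{equation}
The following statement contains \cite[Theorem 6]{GN}, with its hypotheses written out.

\begin{theo}[{\bf lower bounds}]
Let $f$ be non-decreasing with $|f|_\eta<\infty$, and assume:
\begin{enumerate}[{\rm(a)}]
\item $\liminf_{d\downarrow0}d^{-\eta}(f(d)-f(-d))>0$ and $\liminf_{d\downarrow0}d^{-\varepsilon}\rho([-d,d])>0$.
\item There are $c_0,r_0>0$ with $\p(s^{-1/\beta}X_s\in(x,y))\ge c_0(y-x)$ for $-r_0\le x<y\le r_0$ and $s\in(0,1]$.
\item For each $s\in(0,1]$ there is a Borel function $p_s>0$ with $V_s(z)\le p_s(z)|z|$ for $z\ne0$ and $\int p_s^{1-\eta}\od\rho<\infty$.
\end{enumerate}
Then $\varphi\subseteq L_\infty$ is a martingale, and there is a $c>0$ such that, for all $t\in(0,1)$,
\[ 2\inf_{s\in[0,t)}\|\varphi_t-\varphi_s\|_{L_\infty}\ge\|\varphi_t\|_{L_\infty}\ge\max\big\{\|\varphi_t-\varphi_0\|_{L_\infty},\,c\,(1-t)^{-\alpha}\big\}. \]
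\end{theo}

\begin{proof}
We may assume $f(0)=0$. Linear interpolation of $f$ on the grid $v\mathbb Z$ shows that $K(v)\le2|f|_\eta v^\eta$. So \eqref{eq:quot} and (c) provide the integrable majorant $2|f|_\eta\,p_{1-t}^{1-\eta}$. All difference quotients of $f$ and $F(t,\cdot)$ are non-negative. We shall use twice that, for continuous $g$ and $z\ne0$,
\begin{equation}\label{eq:slide}
\int_x^y\frac{g(u+z)-g(u)}z\,\od u=\int_0^1\big(g(y+vz)-g(x+vz)\big)\,\od v.
\end{equation}

\emph{The first inequality.} With $g=F(t,\cdot)$ we obtain $\int_x^yH_t(u)\,\od u\le|f|_\eta(y-x)^\eta$ for $x<y$. As $\eta<1$, the non-negative function $H_t$ has infimum zero on every half-line. By (b), $\supp(X_t)$ is a neighbourhood of zero. So the semigroup $Q$ contains a non-degenerate interval, and therefore a half-line. It follows that on $\supp(X_t)$ the function $H_t$ has infimum $0$ and, by continuity, supremum $\|\varphi_t\|_{L_\infty}$.

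Let $s\in[0,t)$. By \eqref{eq:supp} and the independence of $X_s$ and $X_t-X_s$, the point $(\ell s,x)$ belongs to the support of $(X_s,X_t)$ for every $x\in\supp(X_t)$. Hence
\[ \|\varphi_t-\varphi_s\|_{L_\infty}\ge\sup_{x\in\supp(X_t)}|H_t(x)-H_s(\ell s)|\ge\tfrac12\|\varphi_t\|_{L_\infty}. \]

\emph{The second inequality.} Both $\varphi_t$ and $\varphi_0=\E\varphi_t$ lie a.s.\ in $[0,\|\varphi_t\|_{L_\infty}]$, so $\|\varphi_t-\varphi_0\|_{L_\infty}\le\|\varphi_t\|_{L_\infty}$. Now let $r:=(1-t)^{1/\beta}$ and $d:=r_0r/2$. By (b), the law of $X_{1-t}$ dominates $c_0/r$ times the Lebesgue measure on $(-2d,2d)$. For $0<|z|\le d$, identity \eqref{eq:slide} with $g=f$ therefore gives
\[ \frac{F(t,z)-F(t,0)}z\ge\frac{c_0}r\int_{-2d}^{2d}\frac{f(u+z)-f(u)}z\,\od u\ge\frac{c_0}r\big(f(d)-f(-d)\big). \]
By monotonicity, the two quotients in (a) are bounded away from zero for $d\in(0,r_0/2]$. Since $0\in\supp(X_t)$, we conclude that
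\[ \|\varphi_t\|_{L_\infty}\ge H_t(0)\ge\frac{c_0}r\,\rho([-d,d])\big(f(d)-f(-d)\big)\ge c\,r^{\varepsilon+\eta-1}=c\,(1-t)^{-\alpha}.\qedhere \]
\end{proof}

\end{document}
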